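\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\HFa}{\widehat{HF}}
\newcommand{\spin}{\mathrm{Spin}^c}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Triangle inequalities and cosmetic surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ni proved that if deleting a null-homologous knot raises the Thurston
norm of every nonzero class in a $3$--manifold with $b_1>0$, then the
result of a rational surgery on the knot determines the absolute value
of the coefficient. We give a short proof. The surgery formula on which
the theorem depends is obtained by counting dimensions in the ordinary
exact triangle, with no use of knot Floer homology.
\end{abstract}

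\section{Introduction}

The most basic link between Heegaard Floer homology and Dehn surgery is
the exact triangle of Ozsv\'ath and Szab\'o \cite{OSzAnn2}. Even when
its maps are unknown, it shows that three dimensions satisfy the
triangle inequalities. In this paper we show that these inequalities
can replace the knot Floer theory in a theorem of Ni \cite{Ni} on
cosmetic surgeries.

\begin{defn}
A pair of surgeries on the same knot is called {\it cosmetic} when the
two resulting manifolds are homeomorphic.
\end{defn}

The Cosmetic Surgery Conjecture \cite[Problem~1.81]{Kirby} predicts
that for inequivalent slopes such a homeomorphism must reverse
orientation. Ni's theorem restricts homeomorphisms of both kinds.

Our $3$--manifolds are connected and oriented. We write $x_M$ for the
Thurston norm \cite{Th} on $H_2(M)=H_2(M;\mathbb Z)$, and $Y_r(K)$ for
the result of $r$--surgery on $K\subset Y$. When $K$ is null-homologous,
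$H_2(Y-K)$ and $H_2(Y)$ are identified by inclusion.

\begin{thm}{\rm\cite[Theorem~1.3]{Ni}}\label{thm:Main}
Let $K$ be a null-homologous knot in a closed $3$--manifold $Y$ with
$b_1(Y)>0$, and assume that
$$x_Y(h)<x_{Y-K}(h)\quad\text{for every nonzero }h\in H_2(Y).$$
If $r,s\in\mathbb Q$ and $Y_r(K)\cong\pm Y_s(K)$, then $r=\pm s$.
\end{thm}

The same argument covers Ni's second theorem.

\begin{thm}{\rm\cite[Theorem~1.4]{Ni}}\label{thm:Zero}
Let $K$ be a null-homologous knot in a closed $3$--manifold $Y$. Assume
that $x_Y$ vanishes identically on $H_2(Y)$ and that $x_{Y-K}$ does not.
If $r,s\in\mathbb Q$ and $Y_r(K)\cong\pm Y_s(K)$, then $r=\pm s$.
\end{thm}

We keep Ni's strategy, which is to show that a certain summand of
$\HFa(Y_{p/q}(K))$ has dimension $qC$ with $C>0$. For the positivity of
$C$ we rely, as he does, on Gabai's theorem about Dehn filling and on
the detection of the Thurston norm by Floer homology. These earlier
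results are recalled in Section~\ref{sec:Norm}.

The simplification is in the formula $qC$, whose proof occupies most of
\cite{Ni}. That proof uses the large surgery theorem for rationally
null-homologous knots \cite{OSzRatSurg}, the K\"unneth formula for
$CFK^\infty$ and the exact triangle, and it follows relative $\spin$
structures through a sequence of Heegaard diagrams. Formulas of this
kind can also be approached through the rational mapping cone
\cite{OSzRatSurg} (see also \cite{Du}), through immersed curves
\cite{HRW}, or through Nahm's exact triangles for rational slopes
\cite{Nahm}. Each of these requires a substantial construction beyond
the ordinary triangle.

In Section~\ref{sec:Formula} we prove the formula by applying one lemma
three times. The only Floer theory in the lemma is the ordinary triangle
and the effect of a lens space summand on $\HFa$; no diagram is drawn
and no map is computed. Its topological content is the classical
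description of surgeries on cable knots \cite[Section~7]{Gordon}, which
Hedden \cite{Hedden} and Hom \cite{Hom} have used to study $L$--space
surgeries. The upper bound $qC$ comes from an induction of the kind
familiar from \cite{KMOS,OSzLens}. The observation that we have not seen
elsewhere is that the same triangle, after a change of framing, turns
this upper bound into the matching lower bound. In
Section~\ref{sec:Cosmetic} we conclude by taking a minimum over homology
classes, where \cite{Ni} iterates the homeomorphism.

\section{Theorems on the Thurston norm}\label{sec:Norm}

Floer homology is taken over $\mathbb F=\mathbb Z/2\mathbb Z$. For a
closed $3$--manifold $M$, a class $h\in H_2(M)$ and an integer $i$, we
use the notation of \cite{Ni}:
$$\HFa(M,h,i)=\bigoplus_{\langle c_1(\mathfrak s),h\rangle=2i}
\HFa(M,\mathfrak s),\qquad
\HFa(M|h)=\HFa(M,h,\tfrac12x_M(h)).$$
These spaces are finite dimensional, and their dimensions do not depend
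on the orientation of $M$
\cite[Theorem~2.4 and Proposition~2.5]{OSzAnn2}.

We need two standard facts about connected sums. The first is the
K\"unneth formula \cite[Proposition~6.1]{OSzAnn2}:
\begin{equation}\label{eq:Kunneth}
\HFa(M_1\#M_2,\mathfrak s_1\#\mathfrak s_2)\cong
\HFa(M_1,\mathfrak s_1)\otimes\HFa(M_2,\mathfrak s_2).
\end{equation}
The second is that the Thurston norm is additive, since a surface can be
surgered off the summing sphere without raising its complexity.

\begin{thm}[Ozsv\'ath--Szab\'o, Hedden--Ni]\label{thm:Detect}
Let $M$ be a closed $3$--manifold and $h\in H_2(M)$. Then

{\rm(a)} $\HFa(M,h,i)=0$ whenever $2|i|>x_M(h)$;

{\rm(b)} $\HFa(M|h)\ne0$.
\end{thm}

Part (a) is the adjunction inequality \cite[Theorem~7.1]{OSzAnn2}. Part
(b) is \cite[Theorem~2.2]{HN}, the untwisted form of
\cite[Theorem~1.1]{OSzGenus}. It is stated there over $\mathbb Q$, which
implies it over $\mathbb F$ by universal coefficients. (The essential
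case is that of irreducible $M$ and $h\ne0$. If $h=0$ or
$M=S^1\times S^2$, then $\HFa(M|h)$ is all of $\HFa(M)$, which is never
zero \cite[Theorem~1.2]{AL}. Connected sums are then handled by the two
facts above.)

\begin{thm}{\rm\cite[Corollary~2.4]{G2}}\label{thm:Gabai}
Let $X$ be a compact $3$--manifold whose boundary is a torus, and let
$h\in H_2(X)$. For all slopes $\alpha$ with at most one exception, the
image of $h$ in the Dehn filling along $\alpha$ has Thurston norm
$x_X(h)$.
\end{thm}

See also \cite[Section~1]{BT} for this formulation. Gabai assumes that
$X$ is irreducible. In general $X=X_0\#Z$ with $X_0$ irreducible and $Z$
closed, and additivity reduces the statement for $X$ to the one for
$X_0$.

\section{A dimension formula}\label{sec:Formula}

In this section $K$ is any knot in a closed $3$--manifold $Y$, with
exterior $X$ and meridian $\mu$. We orient $K$ and orient all its
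framings $\lambda$ parallel to it, so that any two framings differ by a
multiple of $\mu$. The filling of $X$ along a primitive class
$\alpha\in H_1(\partial X)$ is denoted $Y_\alpha$. Thus $Y_\mu=Y$ and
$Y_{-\alpha}=Y_\alpha$.

Fix $h\in H_2(X)$ and $i\in\mathbb Z$. For each closed $3$--manifold $M$
containing $X$, put
$$N(M)=\dim\HFa(M,h,i),$$
and abbreviate $N(Y_\alpha)$ to $N(\alpha)$. We will prove the following
version of \cite[Theorem~3.1]{Ni}.

\begin{thm}\label{thm:Formula}
If $N(\mu)=0$, then there is a constant $C$ such that
$$N(p\mu+q\lambda)=qC$$
for every framing $\lambda$ and all coprime integers $p,q$ with $q>0$.
\end{thm}

\subsection{Surgeries on a longitude}

Let $J$ be a framed knot in a closed $3$--manifold $M$, and let
$n\in\mathbb Z$. The surgery exact triangle
(\cite[Theorem~9.12]{OSzAnn2}, \cite[Section~4]{OSzBranched}) is an
exact sequence
$$\cdots\to\HFa(M)\to\HFa(M_n(J))\to\HFa(M_{n+1}(J))\to\HFa(M)\to\cdots$$
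in which each map is a sum over the $\spin$ structures on a $2$--handle
cobordism. Suppose that $X\subset M-J$. Then each cobordism contains
$X\times[0,1]$, so $\langle c_1,h\rangle$ takes the same value at its
two ends. The sequence therefore restricts to an exact sequence of the
summands $\HFa(\,\cdot\,,h,i)$. Consequently
\begin{equation}\label{eq:Triad}
N(M),\qquad N(M_n(J)),\qquad N(M_{n+1}(J))
\end{equation}
satisfy the {\it triangle inequalities}: each is at most the sum of the
other two.

\begin{lem}\label{lem:Triangle}
For every framing $\lambda$ and all coprime integers $p,q$ with $p>0$,
the numbers
$$N(p\mu+q\lambda),\qquad N(p\mu+(q-p)\lambda),\qquad pN(\lambda)$$
satisfy the triangle inequalities.
\end{lem}
\begin{proof}
Let $\beta=p\mu+q\lambda$ and $M=Y_\beta$. Push $\partial X$ slightly
into the filling solid torus to get a torus $T$. On one side of $T$ lies
$X$ with a collar, and on the other lies a solid torus $V$ with meridian
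$\beta$. Let $J\subset T$ be a curve of slope $\lambda$, framed by $T$.
Note that $|\beta\cdot\lambda|=p$.

Surgery on $J$ with coefficient $\pm1$ amounts to cutting $M$ along $T$
and regluing by a Dehn twist about $J$, the two signs giving the two
opposite twists \cite{Lickorish}. These twists send $\beta$ to
$\beta+p\lambda$ and $\beta-p\lambda$. Hence one of $M_1(J)$,
$M_{-1}(J)$ is $Y_{\beta-p\lambda}$.

In $M_0(J)$, the two boundary curves of the annulus $T-\nu(J)$ bound
disjoint meridian disks of the surgery solid torus. These disks complete
the annulus to a separating sphere, and they cut the surgery solid torus
into two $2$--handles. One side of the sphere is $X$ with a $2$--handle
attached along $\lambda$, and the other is $V$ with a $2$--handle
attached along $\lambda$. Hence
$$M_0(J)=Y_\lambda\#L,$$
where $L$ is a lens space with $|H_1(L)|=p$ (or $S^3$, if $p=1$). There
are $p$ $\spin$ structures on $L$, each with $\HFa\cong\mathbb F$
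\cite[Proposition~3.1]{OSzAnn2}.

These identifications are the identity on $X$, so they respect $h$. In
particular (\ref{eq:Kunneth}) gives $N(M_0(J))=pN(\lambda)$. Now apply
(\ref{eq:Triad}) with $n=0$ or $n=-1$.
\end{proof}

\subsection{Changing the framing}

Since $p\mu+q\lambda=(p-nq)\mu+q(\lambda+n\mu)$, a change of framing
leaves the coefficient $q$ of a given slope fixed, and can move $p$ to
any integer in its residue class modulo $q$. We use this freedom to
apply Lemma~\ref{lem:Triangle} with $p=q$, with $p<q$ and with $p>q$.

\begin{proof}[Proof of Theorem~\ref{thm:Formula}]
First take $p=q=1$ in Lemma~\ref{lem:Triangle}. As $N(\mu)=0$, we get
$N(\mu+\lambda)=N(\lambda)$ for every framing $\lambda$. So $N$ has the
same value $C$ on all framings, which proves the theorem for $q=1$.

Next we show by induction on $q\ge1$ that
\begin{equation}\label{eq:Upper}
N(p\mu+q\lambda)\le qC
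\end{equation}
for all $\lambda$ and all $p$ coprime to $q$. If $q\ge2$, choose the
framing so that $0<p<q$. The lemma and the induction hypothesis give
$$N(p\mu+q\lambda)\le pC+N(p\mu+(q-p)\lambda)\le pC+(q-p)C=qC.$$

Finally, choose the framing so that $p>q$. The lemma, followed by
(\ref{eq:Upper}) for the class $-p\mu+(p-q)\lambda$, gives
\begin{align*}
pC&\le N(p\mu+q\lambda)+N(-p\mu+(p-q)\lambda)\\
&\le N(p\mu+q\lambda)+(p-q)C.
\end{align*}
Thus $N(p\mu+q\lambda)\ge qC$.
\end{proof}

\begin{rem}
The proof is unchanged if $N(M)$ is defined by summing over the $\spin$
structures with a prescribed restriction to $X$. This recovers the
formula for one $\spin$ structure on $Y$ at a time, as it is stated in
\cite{Ni}, with coefficients in $\mathbb F$.
\end{rem}

\section{Cosmetic surgeries}\label{sec:Cosmetic}

For a closed $3$--manifold $M$ with $x_M\not\equiv0$, define
$$\rho(M)=\min\big\{\dim\HFa(M|h)\;:\;h\in H_2(M),\ x_M(h)>0\big\}.$$
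This number depends only on the unoriented homeomorphism type of $M$,
and it is positive by Theorem~\ref{thm:Detect}(b).

\begin{proof}[Proof of Theorems~\ref{thm:Main} and \ref{thm:Zero}]
Let $X$ be the exterior of $K$. Under the hypotheses of either theorem,
$x_X\not\equiv0$ on $H_2(X)$, and
\begin{equation}\label{eq:Drop}
x_Y(h)<x_X(h)\quad\text{whenever}\quad x_X(h)>0.
\end{equation}
Let $M=Y_{p/q}(K)$, with $p,q$ coprime and $q>0$. We show that the
unoriented homeomorphism type of $M$ determines $|p|$ and $q$.

Because $K$ is null-homologous, $H_1(X)\cong H_1(Y)\oplus\mathbb Z\mu$
and the Seifert longitude is zero in $H_1(X)$. So
$H_1(M)\cong H_1(Y)\oplus\mathbb Z/p\mathbb Z$, and this group
determines $|p|$. If $p=0$ then $q=1$, so assume $p\ne0$. The exact
sequence of the pair $(M,X)$ reads
$$0\to H_2(X)\to H_2(M)\to\mathbb Z\xrightarrow{\,1\mapsto p\mu\,}H_1(X),$$
so inclusion identifies $H_2(X)$ with $H_2(M)$.

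Let $h\in H_2(X)$. If $x_X(h)=0$, then $x_M(h)=0$ as well. If
$x_X(h)>0$, then by (\ref{eq:Drop}) the exceptional slope in
Theorem~\ref{thm:Gabai} is $\mu$, and so $x_M(h)=x_X(h)$. In this case
(\ref{eq:Drop}) and Theorem~\ref{thm:Detect}(a) also give
$\HFa(Y,h,\frac12x_X(h))=0$. Theorem~\ref{thm:Formula}, applied with
$i=\frac12x_X(h)$, now yields
$$\dim\HFa(M|h)=qC_h,$$
where $C_h$ does not depend on $p/q$. Taking the minimum over $h$, we
obtain
$$\rho(M)=q\cdot\min\{C_h\;:\;x_X(h)>0\}.$$
The last factor depends only on $(Y,K)$, and it is nonzero because
$\rho(M)>0$. Hence $\rho(M)$ determines $q$.
\end{proof}

\end{document}
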